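\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath}
\newcommand{\R}{\mathbb R}
\newcommand{\tf}{\mathring{A}}
\newcommand{\tB}{\mathring{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Id}{Id}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\title[A short proof of the Neves--Tian theorem]{A short proof of the Neves--Tian theorem on
constant mean curvature foliations of asymptotically hyperbolic $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that a $3$-manifold asymptotic to an Anti--de Sitter--Schwarzschild metric of positive mass
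has exactly one foliation near infinity by stable constant mean curvature spheres. The argument rests on a
Minkowski formula and does not need the pinching of the radii assumed by Neves and Tian.
\end{abstract}

\maketitle

\section{Introduction}

Huisken and Yau \cite{HY} discovered that an asymptotically Schwarzschild end of positive mass has a canonical
foliation by stable spheres of constant mean curvature. Ye \cite{Ye} gave a perturbative construction of these
spheres, and Qing and Tian \cite{QT} proved that no other stable constant mean curvature sphere encloses a large
ball. When the model is an Anti--de Sitter--Schwarzschild metric, the foliation was constructed by Rigger
\cite{Rigger}. Neves and Tian \cite{NT} proved that it is the only one whose leaves have suitably pinched inner
and outer radii. The aim of this paper is a simpler proof of their existence and uniqueness theorem.

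Later work has enlarged the scope of that theorem. More general asymptotics are treated, still under pinching
conditions, in \cite{NT2} and by Nerz \cite{Nerz}. The result closest to ours is due to Chodosh, Eichmair, Shi,
and Zhu \cite{CESZ}, who build on \cite{NT} and replace the pinching by an upper bound for the Hawking mass.

In \cite{NT} the position of a leaf is detected by the Kazdan--Warner identity. To use it one must first show that
the leaf is intrinsically almost round, and then control a Liouville equation whose solutions form a noncompact
family. This takes Simons' identity, several Moser iterations, varifold compactness, and sharp inequalities of
Aubin and Chang--Yang. We need none of these. We use instead the Minkowski formula with which Montiel
\cite{Montiel} classified star-shaped constant mean curvature hypersurfaces of warped products (see \cite{Brendle}
for embedded hypersurfaces and \cite{SX} for a quantitative version). When the mass is positive, this one formula
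bounds both the shape and the position of a leaf. Apart from Hersch's balancing lemma, we quote only textbook
facts: Schauder and $L^p$ theory \cite{GT} and the Sobolev inequalities on the round sphere.

We now fix the setting, which is that of \cite{NT}. Let $g_0$ be the metric of the unit sphere $S^2$ and put
$$\bar g=dr^2+s^2g_0,\qquad s^2=\sinh^2 r+\frac{m}{3\sinh r}.$$

\begin{defi}\label{def}
A smooth Riemannian $3$-manifold $(M,g)$ is \emph{asymptotically Anti--de Sitter--Schwarzschild with mass $m$} if
the complement of a compact set $K$ can be identified with the exterior of a ball in $\R^3$ so that, in spherical
coordinates, $Q=g-\bar g$ satisfies
$$|Q|+|\nabla Q|+|\nabla^2Q|=O(e^{-5r}).$$
\end{defi}

It makes no difference whether norms and derivatives are taken here with respect to $\bar g$ or to the hyperbolic
metric. For an embedded sphere $\Sigma$ in $M-K$ we set $\underline r=\min_\Sigma r$ and
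$\overline r=\max_\Sigma r$, and we say that $\Sigma$ \emph{encloses} $K$ if it separates $K$ from infinity. Let
$\nu$ be a unit normal, $A=\nabla\nu$ the shape operator, $H=\tr A$ the mean curvature, and $\tf$ the trace-free
part of $A$. When $H$ is constant, $\Sigma$ is \emph{stable} if
\begin{equation}\label{stable}
\int_\Sigma\left(|A|^2+\Ric(\nu,\nu)\right)f^2\,d\mu\leq\int_\Sigma|\nabla f|^2d\mu
\quad\mbox{whenever}\quad\int_\Sigma f\,d\mu=0.
\end{equation}
A \emph{foliation} $(\Sigma_t)_{t\geq0}$ consists of the images of the spheres $\{t\}\times S^2$ under a
diffeomorphism from $[0,\infty)\times S^2$ onto a closed neighborhood of infinity. Two foliations are identified
if they have the same leaves outside a compact set.

\begin{thm}\label{main}
Let $(M,g)$ be asymptotically Anti--de Sitter--Schwarzschild with mass $m>0$.
\begin{enumerate}
\item[(i)] There is a foliation by stable constant mean curvature spheres for which
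$\overline r_t-\underline r_t\to0$.
\item[(ii)] There is $r_0$ such that every stable constant mean curvature sphere which encloses $K$ and has
$\underline r\geq r_0$ is a leaf of this foliation.
\end{enumerate}
\end{thm}

\begin{rmk}
Neves and Tian asked, in the remark following their main theorem, whether a lower bound for $\underline r$ can
replace their pinching condition. Part (ii) says that it can. We do not know of an earlier proof that does not
also assume a bound on the Hawking mass.
\end{rmk}

The main theorem of \cite{NT} is a special case.

\begin{cor}[Neves--Tian]
If $m>0$, then $(M,g)$ has exactly one foliation $(\Sigma_t)_{t\geq0}$ by stable constant mean curvature spheres
with $\overline r_t-\frac65\,\underline r_t\to-\infty$.
\end{cor}

\begin{proof}
The foliation in (i) qualifies. In any other one, the leaves with $t$ large enclose $K$, have
$\underline r_t\geq r_0$, and fill a neighborhood of infinity. By (ii) they are leaves of the first foliation.
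\end{proof}

\section{Outline of the proof}

We work with the coordinate $\rho=\int_r^\infty s^{-1}dr$, which is approximately $1/s$ and in which
$\bar g=s^2(d\rho^2+g_0)$. Let $\Sigma$ be as in Theorem \ref{main} (ii) and let $\eps=\max_\Sigma\rho$. After the
computations of Section \ref{prelim}, the proof has three steps.

In Section \ref{integral} we estimate $(H^2-4)|\Sigma|$ from above by stability and from below by integrating
$\Delta r$. Both bounds are $16\pi$ to leading order, and this forces $\tf$ and $dr(\nu)-H/2$ to be small in $L^2$.

In Section \ref{approx} we deduce that $\Sigma$ is a graph $\{\rho=\varphi\}$ over $S^2$ with bounded curvature.
Its mean curvature for $\bar g$ is then constant up to $O(s^{-5})$, and the Minkowski formula gives
$$\int_{S^2}\left(|\nabla_0\varphi|^2+|\nabla_0^2\varphi|^2\right)d\mu_0\leq C\eps^6.$$
So $\varphi$ is within $O(\eps^3)$ of a constant. The pinching of the radii is thus a conclusion.

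In Section \ref{final} we show that the mean curvature equation is the fixed point equation of a contraction on a
ball of radius comparable to $\eps^2$ around that constant. The fixed points form the foliation, and $\varphi$ is
one of them because it lies in the ball.

\section{Preliminaries}\label{prelim}

From now on $m>0$ and $r$ is large. The letter $C$ and the constants implicit in $O(\cdot)$ depend only on
$(M,g)$. Curvatures with a bar refer to $\bar g$, and the subscript $0$ refers to $g_0$. With primes denoting
$d/dr$, set
$$h=2s'/s,\qquad\kappa=1+ss''-(s')^2=1+s^2h'/2.$$
Thus $h$ is the mean curvature of the coordinate spheres for $\bar g$. When we write $s(\tau)$, $h(\tau)$, or
$\kappa(\tau)$, we mean the value at $\rho=\tau$.

\begin{lemm}\label{model}
$ $
\begin{enumerate}
\item[(i)] $h=2+s^{-2}+O(s^{-3})$ and $\kappa=3m/(2s)+O(s^{-3})$.
\item[(ii)] $\overline{\Ric}=\left((2-\kappa)s^{-2}-h^2/2\right)\bar g-\kappa s^{-2}dr^2$, and the scalar
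curvature of $g$ is $R=-6+O(s^{-3})$.
\item[(iii)] As functions of $\rho$, both $1/s$ and $h$ extend smoothly across $\rho=0$, and
$$\frac1s=\rho+O(\rho^3),\qquad\frac{d}{d\rho}\,\frac1s=\frac h2,\qquad\frac{dh}{d\rho}=\frac{2-2\kappa}{s}.$$
\end{enumerate}
\end{lemm}

\begin{proof}
Differentiating $s^2$ gives $h=\coth r\,\left(2-m\sinh^{-3}r+O(e^{-6r})\right)$. This expansion can be
differentiated, and (i) follows. The Ricci tensor of $\bar g$ has radial eigenvalue $-2s''/s$ and tangential
eigenvalue $-s''/s+(1-(s')^2)/s^2$. Together with (i) and $\Ric=\overline{\Ric}+O(s^{-5})$, this gives (ii).
Finally, $1/s=2x+O(x^3)$ is an analytic function of $x=e^{-r}$ near $x=0$, hence so is
$\rho=\int_0^x(sx)^{-1}dx=2x+O(x^3)$. Since $d/d\rho=-s\,d/dr$, we obtain (iii).
\end{proof}

The next formula is the one for $\Delta r$ in \cite[Section 3]{NT}, with the square completed.

\begin{lemm}\label{laplace}
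On any surface $\Sigma$, the function $\omega=dr(\nu)$ satisfies
$$\Delta r+\frac{H^2-4}{4}=\left(\omega-\frac H2\right)^2+\frac{1+\omega^2}{2s^2}+O(s^{-3}).$$
\end{lemm}

\begin{proof}
The Hessian of $r$ in $(M,g)$ is $\frac h2(\bar g-dr^2)+O(s^{-5})$. Therefore
$\Delta r=\frac h2(1+\omega^2)-H\omega+O(s^{-5})$, and we insert the expansion of $h$.
\end{proof}

We turn to graphs $\{\rho=\varphi(\theta)\}$, where $\varphi$ is a small positive function on $S^2$ with
$|\nabla_0\varphi|\leq1$. We identify the graph with $S^2$, orient it towards infinity, and evaluate $s,h,\kappa$
at $\rho=\varphi$. Put
$$W=\sqrt{1+|\nabla_0\varphi|^2},\qquad Y=\frac{\nabla_0\varphi}{W},\qquad
B=\nabla_0Y=\frac1W(\Id-Y\otimes Y)\nabla_0^2\varphi.$$
The endomorphism $B$ is self-adjoint for the metric $g_0+d\varphi^2$. We measure $B$ and its trace-free part $\tB$
in that metric, so that $|B|^2=\tr(B^2)=|\tB|^2+\frac12(\tr B)^2$ and
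\begin{equation}\label{hessian}
W^{-3}|\nabla_0^2\varphi|\leq|B|\leq|\nabla_0^2\varphi|.
\end{equation}
Vector fields on $S^2$ are measured with $g_0$.

\begin{lemm}\label{graph}
The shape operators of the graph for $\bar g$ and $g$ are
$$\bar A=\frac1sB+\frac{h}{2W}\Id,\qquad A=\bar A+a\cdot\nabla_0^2\varphi+b.$$
Here $a$ and $b$ are smooth functions of $(\theta,\rho,\xi)$, evaluated at $(\theta,\varphi,\nabla_0\varphi)$. For
$|\xi|\leq1$ we have $a=O(\rho^6)$ and $b=O(\rho^5)$, and the first derivatives of $a$ and $b$ in $\rho$ and $\xi$
are $O(\rho^4)$.
\end{lemm}

\begin{proof}
Write $\hat g=s^{-2}g=d\rho^2+g_0+q$ and let $D$ be the connection of $d\rho^2+g_0$. In terms of this product
metric, Definition \ref{def} gives $|D^kq|=O(\rho^{5-k})$ for $k\leq2$. Let $F=\varphi-\rho$. For $\hat g$, the
graph has unit normal $\hat\nu=\hat\nabla F/|dF|_{\hat g}$, and its second fundamental form is the restriction of
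$$|dF|_{\hat g}^{-1}\left(\nabla_0^2\varphi-\Gamma\cdot dF\right),$$
where $\Gamma=\hat\nabla-D$ is smooth in $q$ and linear in $Dq$. The conformal change from $\hat g$ to $g$ gives
$A=s^{-1}\hat A-\frac h2\,d\rho(\hat\nu)\Id$. If $q=0$, then $\hat A=B$ and $d\rho(\hat\nu)=-1/W$, which is the
formula for $\bar A$. In general we get the formula for $A$ with
$$a=s^{-1}\Phi_1,\qquad b=h\,\Phi_2+s^{-1}\Phi_3\cdot Dq,$$
where the $\Phi_i$ are smooth functions of $(\theta,q,\xi)$ and $\Phi_1,\Phi_2$ vanish at $q=0$. The bounds follow.
\end{proof}

The second identity below is the Minkowski formula for the conformal field $s\,\partial_r$ of $\bar g$ (compare
\cite{Montiel}), written on $S^2$. Both terms on its left side are nonnegative because $m>0$.

\begin{prop}\label{minkowski}
For every smooth graph as above and every constant $c$,
\begin{align}
\int_{S^2}\left(|\tB|^2+|Y|^2\right)d\mu_0&=\frac12\int_{S^2}(\tr B)^2d\mu_0,\label{mink1}\\
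\int_{S^2}\left(s|\tB|^2+s\kappa|Y|^2\right)d\mu_0
&=\frac12\int_{S^2}(\bar H-c)\left(s^2\tr B-s^3hW|Y|^2\right)d\mu_0.\label{mink2}
\end{align}
\end{prop}

\begin{proof}
Commuting derivatives on $S^2$ gives $\dv_0(BY)=Y(\tr B)+|B|^2+|Y|^2$. Since $\dv_0Y=\tr B$, this is the same as
\begin{equation}\label{bochner}
\dv_0(\tB Y)=\tfrac12Y(\tr B)+|\tB|^2+|Y|^2,
\end{equation}
and \eqref{mink1} follows by integration. Next we differentiate $\bar H=s^{-1}\tr B+h/W$ along $Y$. We have
$\nabla_0\varphi=WY$, and $W^{-2}=1-|Y|^2$ gives $Y(1/W)=-W\langle BY,Y\rangle$. So Lemma \ref{model} (iii) yields
$$Y(\bar H)=s^{-1}Y(\tr B)+(2-2\kappa)s^{-1}|Y|^2-hW\langle\tB Y,Y\rangle.$$
Combining this with \eqref{bochner} and $\nabla_0s=-\frac12s^2hWY$, we find
$$\dv_0(s\tB Y)-\tfrac12s^2\,Y(\bar H-c)=s|\tB|^2+s\kappa|Y|^2.$$
Now integrate by parts, using $\dv_0(s^2Y)=s^2\tr B-s^3hW|Y|^2$.
\end{proof}

\section{Integral estimates}\label{integral}

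In this section and the next, $\Sigma$ is a stable constant mean curvature sphere enclosing $K$, oriented so that
$H\geq0$. We assume that $\eps=\max_\Sigma\rho$ is small, which means that $\underline r$ is large. The use of
stability below is that of Christodoulou and Yau \cite{CY}, and the idea of comparing it with the integral of
$\Delta r$ comes from \cite[Section 4]{NT}.

\begin{prop}\label{L2}
We have $2<H\leq2+C\eps^2$ and
$$\int_\Sigma\left((\omega-H/2)^2+|\tf|^2\right)d\mu\leq C\eps.$$
\end{prop}

\begin{proof}
Set
$$I=\int_\Sigma\frac{1+\omega^2}{2s^2}\,d\mu,$$
so that $\int_\Sigma s^{-3}d\mu\leq C\eps I$ and $I\leq C\eps^2|\Sigma|$. The radial projection $\Sigma\to S^2$ is
onto, because $\Sigma$ encloses $K$, and its Jacobian is $|\omega|s^{-2}+O(s^{-7})$. As
$2|\omega|\leq1+\omega^2$, we get
\begin{equation}\label{degree}
4\pi\leq(1+C\eps)I.
\end{equation}
Integrating Lemma \ref{laplace} gives
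\begin{equation}\label{lower}
\int_\Sigma(\omega-H/2)^2d\mu+(1-C\eps)I\leq\frac{H^2-4}{4}\,|\Sigma|.
\end{equation}

By Hersch's lemma \cite{Hersch}, every Riemannian $2$-sphere $\Sigma$ admits a conformal diffeomorphism
$\psi:\Sigma\to S^2\subset\R^3$ with $\int_\Sigma\psi\,d\mu=0$. Its energy $\int_\Sigma|\nabla\psi|^2d\mu$ is
$8\pi$. Adding the inequalities \eqref{stable} for the three components of $\psi$, we get
$\int_\Sigma(|A|^2+\Ric(\nu,\nu))\,d\mu\leq8\pi$. If $K_\Sigma$ is the Gaussian curvature, the Gauss equation reads
$$|A|^2+\Ric(\nu,\nu)=\tfrac34(H^2-4)+\tfrac12|\tf|^2+\tfrac12(R+6)-K_\Sigma.$$
Hence Gauss--Bonnet and Lemma \ref{model} (ii) give
\begin{equation}\label{upper}
\frac{H^2-4}{4}\,|\Sigma|+\frac16\int_\Sigma|\tf|^2d\mu\leq4\pi+C\eps I.
\end{equation}

By \eqref{lower} and \eqref{upper},
$$\int_\Sigma\left((\omega-H/2)^2+\tfrac16|\tf|^2\right)d\mu\leq4\pi-(1-C\eps)I.$$
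Thus $I\leq C$, and the right side is at most $C\eps$ by \eqref{degree}. Finally, $H>2$ by \eqref{lower}, and
$H^2-4\leq C/|\Sigma|\leq C\eps^2$ by \eqref{upper} and \eqref{degree}.
\end{proof}

\section{Approximation to coordinate spheres}\label{approx}

A standard rescaling turns Proposition \ref{L2} into rough pointwise bounds.

\begin{lemm}\label{rough}
We have $|A|\leq C$. Moreover, $\Sigma$ is the graph of a function $\varphi$ with $|\nabla_0\varphi|\leq1$, and
$\nu$ points towards infinity.
\end{lemm}

\begin{proof}
Let $\Lambda=\max_\Sigma|A|$, which exceeds $1$ since $H>2$, and fix $x\in\Sigma$. In hyperbolic normal
coordinates on the unit ball around $x$, the metric $g$ is uniformly positive definite and bounded in $C^2$. After
dilating the coordinates, the same is true of $\Lambda^2g$. For this metric $\Sigma$ has curvature at most $1$.
Hence, near $x$, it contains the graph of a function $u$ over a disc of fixed radius in its tangent plane, with
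$|u|_{C^2}\leq C$. The mean curvature equation is a uniformly elliptic linear equation for $u$ whose coefficients
and right side are uniformly Lipschitz. The interior Schauder estimate therefore bounds $u$ in $C^{2,1/2}$ on the
disc of half the radius.

It follows that $f=\Lambda^{-1}|\tf|$ is bounded in $C^{0,1/2}$ there, so $f\geq f(x)/2$ on a disc of radius
$f(x)^2/C$. Since $\int|\tf|^2d\mu$ is scale invariant, Proposition \ref{L2} gives $f(x)^6\leq C\eps$. As $x$ is
arbitrary,
$$\Lambda^2\leq H^2/2+C\eps^{1/3}\Lambda^2,$$
and so $\Lambda\leq C$.

Now $|\nabla\omega|\leq C(1+|A|)\leq C$, and the same argument applied to $f=|\omega-H/2|$ gives
$|\omega-1|\leq C\eps^{1/6}$. In particular the radial projection $\Sigma\to S^2$ is a local diffeomorphism, hence
a covering, hence a diffeomorphism. So $\Sigma$ is a graph, and $1/W=\omega+O(s^{-5})$ is close to $1$.
\end{proof}

By Lemma \ref{model}, $h(0)=2$ and $\rho\leq dh/d\rho\leq3\rho$ for small $\rho\geq0$. Since $2<H\leq2+C\eps^2$,
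there is a unique small $\tau>0$ with $h(\tau)=H$. The following is our main estimate.

\begin{thm}\label{close}
We have $|\tau-\eps|\leq C\eps^3$ and
$$\|\varphi-\tau\|_{W^{2,2}(S^2)}\leq C\tau^3,\qquad\|\varphi-\tau\|_{W^{2,5/2}(S^2)}\leq C\tau^{11/5}.$$
\end{thm}

\begin{proof}
From $|A|\leq C$, Lemma \ref{graph}, and \eqref{hessian} we obtain, in turn,
\begin{equation}\label{almost}
|\nabla_0^2\varphi|\leq Cs\quad\mbox{and}\quad|\bar H-H|\leq Cs^{-5}.
\end{equation}
Let $E$ be the common value of the two sides of \eqref{mink1}. We apply \eqref{mink2} with $c=H$. Since $s\geq m$
and $s\kappa\geq m$ by Lemma \ref{model} (i), this gives
$$mE\leq C\int_{S^2}\left(s^{-3}|\tr B|+s^{-2}|Y|^2\right)d\mu_0\leq C\eps^3\sqrt E+C\eps^2E.$$
Hence $E\leq C\eps^6$, and by \eqref{hessian},
$$\int_{S^2}\left(|\nabla_0\varphi|^2+|\nabla_0^2\varphi|^2\right)d\mu_0\leq CE\leq C\eps^6.$$
By the Poincar\'e inequality and the embedding $W^{2,2}\subset C^0$, the oscillation of $\varphi$ is at most
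$C\eps^3$. Thus $\varphi=\eps+O(\eps^3)$ and $h(\varphi)=h(\eps)+O(\eps^4)$.

At a critical point of $\varphi$ we have $\bar H=s^{-1}\Delta_0\varphi+h(\varphi)$. Evaluating this at a maximum
and at a minimum and using \eqref{almost}, we find $|h(\tau)-h(\eps)|\leq C\eps^4$. Because $dh/d\rho\geq\rho$, it
follows that $|\tau-\eps|\leq C\eps^3$. This proves the $W^{2,2}$ estimate, which also bounds the $W^{1,5/2}$ norm
of $\varphi-\tau$ by $C\tau^3$. Lastly, by \eqref{almost},
\[
\int_{S^2}|\nabla_0^2\varphi|^{5/2}d\mu_0\leq C\tau^{-1/2}\int_{S^2}|\nabla_0^2\varphi|^2d\mu_0\leq C\tau^{11/2}.
\qedhere
\]
\end{proof}

\section{Existence and uniqueness of constant mean curvature foliations}\label{final}

Let $p=5/2$ and write $\|\cdot\|$ for the norm of $W^{2,p}(S^2)$. This exponent is chosen so that
$W^{2,p}\subset C^{1,1/5}$ while the last bound in Theorem \ref{close} is $o(\tau^2)$. Denote by $\cH(\varphi)$
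and $\bar\cH(\varphi)$ the mean curvatures of the graph of $\varphi$ for $g$ and for $\bar g$. Both are affine in
$\nabla_0^2\varphi$, with coefficients that are smooth in $(\theta,\varphi,\nabla_0\varphi)$. So they are smooth
maps from an open subset of $W^{2,p}$ to $L^p$.

\subsection{Uniqueness}

As in \cite{Ye} and \cite{NT}, we solve the mean curvature equation near a coordinate sphere by a contraction.

\begin{lemm}\label{contraction}
There is $\delta>0$ such that, for all small $\tau>0$, the equation $\cH(\varphi)=h(\tau)$ has exactly one
solution $\varphi_\tau$ with $\|\varphi_\tau-\tau\|\leq\delta\tau^2$. It satisfies
$\|\varphi_\tau-\tau\|\leq C\tau^3$.
\end{lemm}

\begin{proof}
By Lemma \ref{model} (iii), the map $\bar\cH(\varphi)=s^{-1}\dv_0Y+h/W$ extends smoothly to a neighborhood of $0$
in $W^{2,p}$. Hence its differential is Lipschitz on a fixed ball around $0$. At the constant function $\tau$ this
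differential is
$$L_\tau=s(\tau)^{-1}\left(\Delta_0+2-2\kappa(\tau)\right).$$
The operator $\Delta_0+2:W^{2,p}\to L^p$ vanishes on the first spherical harmonics and is invertible on the
functions orthogonal to them. Since $2\kappa(\tau)=3m\tau+O(\tau^3)$, the operator $L_\tau$ is invertible and its
inverse has norm at most $C\tau^{-2}$.

Suppose that $\|\varphi-\tau\|\leq\tau^2$. By Lemma \ref{graph}, the differential of $\cH-\bar\cH$ at $\varphi$
has norm at most $C\tau^4$, and $|\cH(\tau)-h(\tau)|\leq C\tau^5$. Therefore the map
$$T(\varphi)=\varphi-L_\tau^{-1}\left(\cH(\varphi)-h(\tau)\right),$$
whose differential is $dT_\varphi=L_\tau^{-1}(L_\tau-d\cH_\varphi)$, satisfies
\begin{equation}\label{dT}
\|T(\tau)-\tau\|\leq C\tau^3,\qquad\|dT_\varphi\|\leq C\tau^{-2}\|\varphi-\tau\|+C\tau^2.
\end{equation}
Fix $\delta$ small. For all small $\tau$, the map $T$ is then $\frac12$-Lipschitz on the ball
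$\|\varphi-\tau\|\leq\delta\tau^2$ and sends this ball into itself. Its unique fixed point is within
$2\|T(\tau)-\tau\|$ of $\tau$.
\end{proof}

Let $S_\tau$ be the graph of $\varphi_\tau$. We show in the next subsection that these spheres form the foliation
in Theorem \ref{main} (i).

\begin{proof}[{\bf Proof of Theorem \ref{main} (ii)}]
If $\underline r$ is large, then Lemma \ref{rough} and Theorem \ref{close} show that $\Sigma$ is the graph of a
solution of $\cH(\varphi)=h(\tau)$, where $\tau$ is small and
$\|\varphi-\tau\|\leq C\tau^{11/5}\leq\delta\tau^2$. Hence $\Sigma=S_\tau$.
\end{proof}

\subsection{Existence}

It remains to check that the spheres $S_\tau$ foliate a neighborhood of infinity and are stable.

\begin{proof}[{\bf Proof of Theorem \ref{main} (i)}]
Each $\varphi_\tau$ is smooth by elliptic regularity. By \eqref{dT} we have $\|dT_{\varphi_\tau}\|\leq C\tau$, so
$d\cH_{\varphi_\tau}=L_\tau(\Id-dT_{\varphi_\tau})$ is invertible. By elliptic regularity it is also invertible
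from $W^{k+2,p}$ to $W^{k,p}$ for every $k$. The inverse function theorem and the uniqueness in Lemma
\ref{contraction} now show that $\varphi_\tau(\theta)$ is smooth in $(\tau,\theta)$. Differentiating
$\cH(\varphi_\tau)=h(\tau)$ and using $dh/d\tau=L_\tau1$, we obtain
$$\partial_\tau\varphi_\tau=(\Id-dT_{\varphi_\tau})^{-1}1=1+O(\tau)>0.$$
Since $\varphi_\tau=\tau+O(\tau^3)$, the spheres $S_\tau$ with $0<\tau\leq\tau_0$ form a foliation if $\tau_0$ is
small, and on $S_\tau$ we have $\overline r-\underline r=O(\tau^2)$.

We turn to stability. On $S_\tau$ we have $|\varphi_\tau-\tau|+|\nabla_0\varphi_\tau|\leq C\tau^3$. Hence
$s=\tau^{-1}(1+O(\tau^2))$, $h=H+O(\tau^4)$, and the induced metric lies between the two metrics
$(1\pm C\tau^2)\tau^{-2}g_0$. Lemmas \ref{model} and \ref{graph} give
\begin{equation}\label{potential}
H^2/2+\Ric(\nu,\nu)=\tau^2\left(2-3m\tau+O(\tau^2)\right),\qquad\|\tf\|_{L^p(d\mu_0)}\leq C\tau^4.
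\end{equation}
Let $\int_{S_\tau}f\,d\mu=0$, let $f_0$ be the mean of $f$ for $d\mu_0$, and set
$J=\int_{S_\tau}|\nabla f|^2d\mu$. The first nonzero eigenvalue of $-\Delta_0$ is $2$, so
\begin{equation}\label{poincare}
\tau^2\int_{S_\tau}f^2d\mu\leq\tau^2\int_{S_\tau}(f-f_0)^2d\mu\leq\tfrac12(1+C\tau^2)J.
\end{equation}
In particular $\|f\|_{L^{10}(d\mu_0)}^2\leq CJ$ by the Sobolev inequality, and H\"older's inequality gives
$$\int_{S_\tau}|\tf|^2f^2d\mu\leq C\tau^{-2}\|\tf\|^2_{L^p(d\mu_0)}\|f\|^2_{L^{10}(d\mu_0)}\leq C\tau^6J.$$
Together with \eqref{potential} and \eqref{poincare}, this yields
$$\int_{S_\tau}\left(|A|^2+\Ric(\nu,\nu)\right)f^2d\mu\leq\left(1-\tfrac32m\tau+C\tau^2\right)J.$$
Because $m>0$, the right side is at most $J$ for small $\tau$, and \eqref{stable} holds.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Brendle} S. Brendle, \emph{Constant mean curvature surfaces in warped product manifolds}, Publ. Math.
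Inst. Hautes \'Etudes Sci. \textbf{117} (2013), 247--269.

\bibitem{CESZ} O. Chodosh, M. Eichmair, Y. Shi, and J. Zhu, \emph{Characterization of large isoperimetric regions
in asymptotically hyperbolic initial data}, Comm. Math. Phys. \textbf{368} (2019), 777--798.

\bibitem{CY} D. Christodoulou and S.-T. Yau, \emph{Some remarks on the quasi-local mass}, Mathematics and general
relativity, Contemp. Math. \textbf{71}, Amer. Math. Soc., 1988, 9--14.

\bibitem{GT} D. Gilbarg and N. Trudinger, \emph{Elliptic partial differential equations of second order}, second
edition, Springer, 1983.

\bibitem{Hersch} J. Hersch, \emph{Quatre propri\'et\'es isop\'erim\'etriques de membranes sph\'eriques
homog\`enes}, C. R. Acad. Sci. Paris S\'er. A-B \textbf{270} (1970), A1645--A1648.

\bibitem{HY} G. Huisken and S.-T. Yau, \emph{Definition of center of mass for isolated physical systems and unique
foliations by stable spheres with constant mean curvature}, Invent. Math. \textbf{124} (1996), 281--311.

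\bibitem{Montiel} S. Montiel, \emph{Unicity of constant mean curvature hypersurfaces in some Riemannian
manifolds}, Indiana Univ. Math. J. \textbf{48} (1999), 711--748.

\bibitem{Nerz} C. Nerz, \emph{Existence and uniqueness of constant mean curvature foliations of general
asymptotically hyperbolic $3$-manifolds}, arXiv:1608.03742.

\bibitem{NT} A. Neves and G. Tian, \emph{Existence and uniqueness of constant mean curvature foliation of
asymptotically hyperbolic $3$-manifolds}, Geom. Funct. Anal. \textbf{19} (2009), 910--942; arXiv:math/0610767.

\bibitem{NT2} A. Neves and G. Tian, \emph{Existence and uniqueness of constant mean curvature foliation of
asymptotically hyperbolic $3$-manifolds II}, J. Reine Angew. Math. \textbf{641} (2010), 69--93.

\bibitem{QT} J. Qing and G. Tian, \emph{On the uniqueness of the foliation of spheres of constant mean curvature
in asymptotically flat $3$-manifolds}, J. Amer. Math. Soc. \textbf{20} (2007), 1091--1110.

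\bibitem{Rigger} R. Rigger, \emph{The foliation of asymptotically hyperbolic manifolds by surfaces of constant
mean curvature (including the evolution equations and estimates)}, Manuscripta Math. \textbf{113} (2004), 403--421.

\bibitem{SX} J. Scheuer and C. Xia, \emph{Stability for Serrin's problem and Alexandroff's theorem in warped
product manifolds}, arXiv:2207.02491.

\bibitem{Ye} R. Ye, \emph{Foliation by constant mean curvature spheres on asymptotically flat manifolds},
Geometric analysis and the calculus of variations, Int. Press, 1996, 369--383.

\end{thebibliography}

\end{document}
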